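# A deterministic algorithm for Lang's theorem in all reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Murray solve Lang's equation $c=a^{-F}a$ in a split connected reductive group of rank $n$ over $\mathbb F_q$, in characteristic $p>3$, in Las Vegas time $O(n^9m^2\log^2n\log^2q)$. Here $m$ is the degree of the field containing the solution. We solve it for every connected reductive group, split or not and in every characteristic, in deterministic time $\tilde O(n^3m^2\log^2q)$. For split groups we also give a Las Vegas algorithm with time $\tilde O(n^3m^{1+\varepsilon}\log^2q)$. The main new tool turns existence theorems over fields of dimension at most one into deterministic algorithms over finite fields.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$, and let $k_r$ be its extension of degree $r$. Let $G$ be a connected linear algebraic group over $k$ with Frobenius map $F$. By Lang's theorem, every $c\in G(\bar k)$ has the form $a^{-F}a=F(a)^{-1}a$. If $c\in G(k_r)$ and $F^{r-1}(c)\cdots F(c)c$ has order $s$, then every solution $a$ lies in $G(k_{rs})$. The problem is to compute one.

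### Previous results

Glasby and Howlett [GH] solved the problem for $\mathrm{GL}_n$. The best general result I know is that of Cohen and Murray [CM]. For split reductive $G$ of rank $n$ and $p>3$, they give a Las Vegas algorithm with time
$$O(n^9r^2s^2\log^2n\,\log^2q).$$
For split simple classical groups they obtain $O(n^5r^2s^2\log^2q)$, with $n^3$ in place of $n^5$ outside type A.

Their general method constructs a Chevalley basis of a Lie algebra. Magaard and Wilson [MW] do this for simple Lie algebras in $O(n^7\log q)$ field operations, again with randomness and for $p>3$. Substituting their algorithm into [CM] leaves a term $n^8r^2s^2\log^2q$. For $p=2,3$, Cohen and Roozemond [CR] find a Chevalley basis from a split maximal toral subalgebra, but Roozemond's algorithms [Ro] for finding that subalgebra are heuristic.

On the deterministic side, van de Woestijne [vdW] treats norm equations and quadratic forms. Ivanyos, Karpinski, Rónyai and Saxena [IKRS] split matrix algebras of bounded degree. A deterministic algorithm for factoring polynomials, with exponent $10^{12}$, has recently been announced; see the account in [Sp]. We use neither a general factoring algorithm nor any form of the Riemann hypothesis.

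### New results

Every connected reductive group over $k$ is described by a based root datum together with an automorphism $\phi$ of finite order. Its Frobenius map is $F=\phi F_0$, where $F_0$ is the Frobenius map of the split group and $\phi$ acts as a pinned automorphism. The group is split when $\phi=1$.

The **input** consists of:

- the root datum, of rank $n$, and $\phi$, described by integers of $O(\log n)$ bits;
- an explicit field $K=k[\theta]$ of degree $m$ over $k$, with $\phi^m=1$;
- an element $c\in G(K)$ with $F^{m-1}(c)\cdots F(c)c=1$.

As in [CM], group elements are written in the Steinberg presentation, and constructing the field is not counted. The setting of [CM] is $\phi=1$, $m=rs$, $p>3$.

Put $L=m\log_2q$. The notation $\tilde O$ hides powers of $\log(nL)$.

**Theorem A.** For every connected reductive group over every finite field, an element $a\in G(K)$ with $c=a^{-F}a$ can be computed deterministically in
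$$\tilde O(n^3L^2)=\tilde O(n^3m^2\log^2q)$$
bit operations.

**Theorem B.** Fix $0<\varepsilon\le1$. For split $G$, in every characteristic, there is a Las Vegas algorithm whose expected number of bit operations is
$$\tilde O(n^3L^{1+\varepsilon}+nL\log q)\subseteq\tilde O(n^3m^{1+\varepsilon}\log^2q).$$

Theorem A removes the restriction on the characteristic, the splitness hypothesis and the randomness from the main theorem of [CM]. It also lowers the exponent of $n$ from 9 to 3. Theorem B makes the dependence on $m$ almost linear, which is essentially optimal because one element of $K$ occupies $L$ bits. Section 7 extends both bounds to the Suzuki and Ree endomorphisms.

The exceptional groups are handled by a result that does not need reductivity.

**Theorem C.** Fix $d$ and $D$. Let $G\le\mathrm{GL}_d$ be a connected closed subgroup, given by at most $D$ polynomials of degree at most $D$ over $k$.

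(a) Let $X\subseteq\mathbb A^d$ or $X\subseteq\mathbb P^{d-1}$ be given by at most $D$ equations and inequations of degree at most $D$ over $k$. If $X(\bar k)$ is a single $G(\bar k)$-orbit, then a point of $X(k)$ can be found deterministically in $\tilde O(\log^2q)$ bit operations.

(b) Lang's equation in $G(K)$ can be solved deterministically in $\tilde O(L^2)$ bit operations.

The idea is as follows. We list some operations that are cheap and deterministic in finite fields, and show that any field admitting them is perfect of dimension at most one. Steinberg's theorem gives rational points over such fields. By compactness, a bounded number of the operations always produces a point.

This argument gives no explicit value for the implied constant. The same is therefore true of the absolute constant that exceptional factors contribute to Theorems A and B. The results are asymptotic, and I make no claim about practical performance in $E_8$.

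## 2. Conventions

An *operation* is an arithmetic operation or comparison in $K$, or on integers of $O(L)$ bits. It costs $\tilde O(L)$ bit operations. For Theorem A we must therefore use $\tilde O(n^3L)$ operations.

Subfields are treated as subsets of $K$. If $e\mid m$, then $K=k_e[\theta]$, and $L$ is the same for $K/k_e$ as for $K/k$. So our deterministic statements apply over $k_e$ as well.

Put $N(b)=bF(b)\cdots F^{m-1}(b)$. Call $b\in G(K)$ a *cocycle* if $N(b)=1$. A *solution* for $b$ is an element $g\in G(K)$ with
$$bF(g)=g.$$
Lang's theorem gives such a $g$ over $\bar k$, and $g=N(b)F^m(g)=F^m(g)$ shows that it lies in $G(K)$. The original problem is the case $b=c^{-1}$, $a=g^{-1}$.

Write $b*g=g^{-1}bF(g)$. For $g\in G(K)$ this is again a cocycle. If $h$ is a solution for $b*g$, then $gh$ is a solution for $b$.

For a matrix or vector $x$, write $x^{(q)}$ for its entrywise $q$th power. Let $T$ and $B=TU$ be the standard maximal torus and Borel subgroup. We use two known facts about the Steinberg presentation.

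1. Elements in Bruhat normal form can be multiplied and inverted in $\tilde O(n^3)$ operations [CHM, Theorem 1.1].
2. For simple adjoint groups one can convert between normal forms and matrices by row reduction [CMT]. For classical groups in their natural projective representations this takes $\tilde O(n^3)$ operations, since there are $O(n^2)$ roots and each root element differs from the identity in $O(1)$ entries. For a fixed type in the adjoint representation it takes $O(1)$ operations.

In particular, applying $F$ costs $O(n^2)$ $q$th powers and $\tilde O(n^3)$ further operations. Indeed $U$ embeds in the adjoint group, where the root elements permuted by $\phi$ can be put back in order using matrices.

## 3. Hilbert 90 and tori

The first lemma is the classical averaging argument, used in [GH], with a deterministic choice of the vector to be averaged.

**Lemma 3.1.** A cocycle $b\in\mathrm{GL}_d(K)$ for $F(x)=x^{(q)}$ can be solved in $\tilde O(d^3L)$ operations.

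*Proof.* Put $\tau(v)=bv^{(q)}$ for $v\in K^d$, so that $\tau^m=1$. A solution is a matrix whose columns are a basis of $\tau$-fixed vectors. Compute all $\tau^i(e_j)$ and $\theta_i=\theta^{q^i}$ for $0\le i<m$. This takes $O(d^3L)$ operations.

Suppose the fixed vectors found so far span a proper subspace $W$. Choose a nonzero linear form $f$ vanishing on $W$, and $j$ with $f(e_j)\ne0$. The vectors
$$v_h=\sum_{i<m}\tau^i(\theta^he_j)=\sum_{i<m}\theta_i^h\,\tau^i(e_j)$$
are fixed. The $\theta_i$ are distinct, so by Vandermonde's determinant $f(v_h)\ne0$ for some $0\le h<m$. Moreover
$$\sum_{h\ge0}f(v_h)Z^h=\sum_{i<m}\frac{f(\tau^ie_j)}{1-\theta_iZ}.$$
Adding the fractions along a binary tree and expanding to order $m$ finds such an $h$ in $\tilde O(m)$ operations. Adjoin $v_h$ to $W$. If $W$ is kept in echelon form, each of the $d$ rounds costs $\tilde O(dm+d^2)$. ∎

We use the divide-and-conquer form of the Pohlig–Hellman algorithm [Sh, §11.2].

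**Lemma 3.2.** If $\ell$ is prime and $\gamma$ has order $\ell^v$, then logarithms in $\langle\gamma\rangle$ can be computed in $\tilde O(\ell+v\log\ell)$ operations.

Deterministic polynomial-time algorithms for the next problem are known; see [vdW]. We include a proof to fix the cost.

**Lemma 3.3.** Elements $x,y\in\mathbb F_p$ with $x^2+y^2=-1$ can be found in $\tilde O(\log p)$ operations.

*Proof.* We may assume $p$ is odd. Write the integer $p-1$ greedily as a sum $x_1^2+\dots+x_h^2$ of positive squares. A remainder $R$ is followed by one of size at most $2\sqrt R$, so $h=O(\log\log p)$.

Let $z_j\in\mathbb F_p^\times$ be the $j$th partial sum, and let $u$ be the odd part of $p-1$. If some $z_j^u\ne\pm1$, repeated squaring yields a square root of $-1$ and we are done.

Otherwise $w_j=z_j^{(u+1)/2}$ satisfies $w_j^2=z_j^uz_j=\pm z_j$. Since $z_h=-1$, there is a least $j\ge1$ with $z_j^u=-1$. With $w_0=0$ we have
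$$w_{j-1}^2+x_j^2=z_j=-w_j^2.$$
Divide by $w_j^2$. ∎

The use of a given field extension to produce nonresidues follows Lenstra [Le].

**Lemma 3.4.** Let $\ell$ be a prime dividing $m$. Given a nontrivial element of $\ell$-power order in $K^\times$, one can find a generator of the Sylow $\ell$-subgroup of $K^\times$ in $\tilde O(L)$ operations.

*Proof.* By powering, obtain $\zeta$ of order $\ell$. Put $Q=q^{m/\ell}$. Then $Q\equiv Q^\ell\equiv1\pmod\ell$. So $\zeta\in\mathbb F_Q$, and its norm from $K$ to $\mathbb F_Q$ is $\zeta^\ell=1$.

Lemma 3.1 over $\mathbb F_Q$ gives $\beta$ with $\beta^{Q-1}=\zeta^{-1}$. Write $t_\ell$ for the $\ell$-part of an integer $t$. The $\ell$-component of $\beta$ has order $\ell\,(Q-1)_\ell$. This equals $(Q^\ell-1)_\ell$ unless $\ell=2$ and $Q\equiv3\pmod4$.

In that remaining case, the 2-component $i$ of $\beta$ satisfies $i^2=-1$ and $i^Q=-i$. With $x,y$ from Lemma 3.3 we get $(x+iy)^{Q+1}=-1$. So the 2-component of $x+iy$ has order $2(Q+1)_2=(Q^2-1)_2$. ∎

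**Proposition 3.5.** Let $T$ be a $k$-torus of dimension $n$, split by $K$.

(a) A cocycle $y\in T(K)$ can be solved in $\tilde O(n^3L)$ operations.

(b) If $n=1$ and $y\in T(k)$, then an element $x\in T(K)$ with $N(x)=y$ can be found in $\tilde O(L)$ operations.

*Proof.* We have $T(K)=(K^\times)^n$, and $F$ acts by the integer matrix $q\phi$. We must solve $\Psi(x)=y$, where $\Psi=1-F$ in (a) and $\Psi=N$ in (b).

A solution exists in (a) by Lang's theorem. Hence $\ker N=\operatorname{im}(1-F)$ has index $|T(k)|$ in $T(K)$. So $N$ maps onto $T(k)$, and a solution exists in (b) too.

By exponentiation, write $y=y'\prod_{\ell\mid m}y_\ell$, where $y_\ell$ has $\ell$-power order and $y'$ has order prime to $m$. There are $O(\log m)$ factors. Each is a power of $y$, so it lies in the image of $\Psi$. We treat them separately.

*The factor $y'$.* Let $m'$ be an inverse of $m$ modulo the largest divisor of $|K^\times|$ prime to $m$. In (b), take $x=(y')^{m'}$. In (a), put $\sigma(x)=y'F(x)$ and $z=\prod_{i<m}\sigma^i(1)$. Since $\sigma^m=1$, we have $(y')^mF(z)=z$. Thus $x=z^{m'}$ works. The cost is $\tilde O(n^2L)$.

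*A factor $y_\ell\ne1$.* Some coordinate of $y_\ell$ is a nontrivial element of $\ell$-power order. Lemma 3.4 gives a generator of the Sylow $\ell$-subgroup of $K^\times$, of order $\ell^v$ say. Take logarithms of the $n$ coordinates by Lemma 3.2, noting that $\ell\le m$. The equation becomes a solvable $n\times n$ linear system over $\mathbb Z/\ell^v$. Elimination with pivots of least valuation solves it in $\tilde O(n^3)$ operations. ∎

## 4. A transfer principle

A perfect field has *dimension at most one* if all its finite extensions have trivial Brauer group. We use the following theorem [St, Theorem 1.9]. The passage from torsors to homogeneous spaces is due to Springer; see [Se, III.2.3–2.4].

**Steinberg's theorem.** Over a perfect field of dimension at most one, every nonempty homogeneous space of a connected linear algebraic group has a rational point.

The next lemma is a version of van de Woestijne's selective root extraction [vdW]. We run it in an algebra that may fail to be a field, as in [IKRS].

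**Lemma 4.1.** Fix $d\geq1$ and a prime $\ell$. Let $f\in k[Z]$ be monic of degree $d$, and let $a,b\in R=k[Z]/(f)$. In $\tilde O(\log q)$ operations one can find either

- polynomials $f_1,f_2$ of degree less than $d$ with $f=f_1f_2$, or
- an element $x\in R$ with $x^\ell\in\{ab^j,\ ba^j:0\le j<\ell\}$.

*Proof.* First suppose that $R$ is a field. If $ab=0$, take $x=0$. Otherwise split $a$ and $b$ into their $\ell$-components $a_\ell,b_\ell$ and their components of order prime to $\ell$. The latter have $\ell$th roots given by exponentiation.

Since $R^\times$ is cyclic, after comparing orders and possibly swapping $a$ and $b$ we have $b_\ell=a_\ell^i$. Find $i$ by Lemma 3.2 and choose $0\le j<\ell$ with $\ell\mid i+j$. Then $a_\ell^{(i+j)/\ell}$ is an $\ell$th root of $b_\ell a_\ell^j$, and we obtain an $\ell$th root of $ba^j$.

In general, find the least $e\le d$ for which $\gcd(f,Z^{q^e}-Z)\ne1$. Either this gcd is a proper factor of $f$, or $R\cong k_e^{\,d/e}$. In the second case, run the algorithm for the field $k_e$ in $R$, taking a gcd with $f$ at each zero test. Either a proper factor appears, or every test has the same outcome in all components. In the latter event the run is valid in each component, so its output is correct in $R$. ∎

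**Lemma 4.2.** Let $E$ be a perfect field in which $-1$ is a sum of two squares. Suppose that $M^\times/M^{\times\ell}$ is cyclic for every finite extension $M/E$ and every prime $\ell$. Then $E$ has dimension at most one.

*Proof.* Otherwise some finite extension of $E$ has a Brauer class $\alpha$ of prime order $\ell$. Since the field is perfect, $\ell$ is not its characteristic.

Choose a finite Galois splitting field for $\alpha$ that contains $\mu_\ell$, and pass to the fixed field of a Sylow $\ell$-subgroup. This field contains $\mu_\ell$, and $\alpha$ is still nonzero over it. The splitting field is reached from it by a tower of cyclic extensions of degree $\ell$.

Let $M$ be the last field in the tower over which $\alpha\ne0$. Then $\alpha_M$ is split by a Kummer extension of degree $\ell$, so it is a symbol $(a,b)_\ell$.

Let $z$ generate $M^\times/M^{\times\ell}$. By bilinearity, $\alpha_M$ is a multiple of $(z,z)_\ell=(z,-1)_\ell$. This vanishes if $-1\in M^{\times\ell}$. If not, then $\ell=2$ and we may take $z=-1$. But $(-1,-1)_2=0$, because $-1$ is a sum of two squares. In both cases $\alpha_M=0$, a contradiction. ∎

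A *constructible condition* is a Boolean combination of polynomial equations with integer coefficients.

**Theorem 4.3 (transfer principle).** Let $\psi(y)$ and $\chi(x,y)$ be constructible conditions on finite tuples of variables. Suppose that
$$\forall y\,\bigl(\psi(y)\Rightarrow\exists x\ \chi(x,y)\bigr)$$
holds in every perfect field of dimension at most one. Then there is a deterministic algorithm which, given any finite field $k=\mathbb F_q$ and a tuple $y$ over $k$ satisfying $\psi$, finds $x$ over $k$ with $\chi(x,y)$ in $\tilde O(\log q)$ operations.

*Proof.* Extend the language of rings by the following symbols:

- a unary function for inversion, and a unary function $\rho$;
- two constants $s_1,s_2$;
- for each pair $(d,\ell)$, functions of the coefficients of $f,a,b$ whose values are the coefficients of three polynomials $f_1,f_2,x$ of degree less than $d$.

Let $\mathcal T$ be the theory with these axioms:

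1. the field axioms, written using the inversion symbol;
2. for each prime $p$: if $p\cdot1=0$, then $\rho(z)^p=z$ for all $z$;
3. $s_1^2+s_2^2=-1$;
4. for each $(d,\ell)$, and all $f,a,b$ as in Lemma 4.1: either $f=f_1f_2$, or $x^\ell$ is congruent modulo $f$ to one of $ab^j,ba^j$ with $0\le j<\ell$.

Remainders modulo a monic polynomial are polynomial in the coefficients. So all the axioms are universal, and every substructure of a model is a model.

*Every finite field is a model in which each symbol can be evaluated in $\tilde O(\log q)$ operations.* Take $\rho(z)=z^{q/p}$ and use Lemmas 3.3 and 4.1, setting unused outputs to zero.

*Every model $E$ is perfect of dimension at most one.* It is perfect by axiom 2. So every finite extension has the form $M=E[Z]/(f)$ with $f$ irreducible. For such $f$, axiom 4 says that any two elements of the $\mathbb F_\ell$-space $M^\times/M^{\times\ell}$ are linearly dependent. Together with axiom 3, this gives the hypotheses of Lemma 4.2.

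We now apply Herbrand's argument. We claim there are finitely many tuples of terms $t_1(y),\dots,t_h(y)$ such that, in every model of $\mathcal T$,
$$\psi(y)\ \Rightarrow\ \bigvee_{i=1}^h\chi(t_i(y),y).$$
If not, compactness gives a model containing a tuple $y$ that satisfies $\psi(y)$ and also $\neg\chi(t(y),y)$ for every tuple of terms $t$. The substructure generated by $y$ is a model, hence a perfect field of dimension at most one. Its elements are the values of terms at $y$. So in this field $\psi(y)$ holds and $\chi(x,y)$ has no solution, contrary to the hypothesis.

The algorithm evaluates $t_1(y),\dots,t_h(y)$ in $k$ and returns one that satisfies $\chi$. The list depends only on $\psi$ and $\chi$, so only $O(1)$ symbols are evaluated. ∎

Since $\mathcal T$ is recursively axiomatised, the list can be found once and for all by enumerating formal proofs.

As a first application we recover deterministic point finding on conics. An explicit algorithm is given in [vdW].

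**Corollary 4.4.** A nontrivial zero of a ternary quadratic form over $k$ can be found in $\tilde O(\log q)$ operations.

*Proof.* Work over a perfect field of dimension at most one. A smooth conic has a point because the Brauer group is trivial. The singular points of a singular conic form a nonempty Galois-stable linear subspace, which has a rational point. The zero form is trivial. Apply Theorem 4.3. ∎

**Proof of Theorem C(a).** Let $y$ be the tuple of coefficients of the defining polynomials. Let $\psi(y)$ say that, over the algebraic closure, $G_y$ is a connected subgroup and $X_y$ is a single nonempty orbit of it.

This is a constructible condition. Being a subgroup and being an orbit are first-order conditions, and algebraically closed fields have quantifier elimination uniformly in the characteristic. Geometric connectedness of the fibres of a finite type family over $\mathbb Z[y]$ is constructible by [EGA, 9.7.7].

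If $y$ lies in a perfect field, then $G_y$ and $X_y$, with their reduced structures, are defined over that field. Steinberg's theorem therefore verifies the hypothesis of Theorem 4.3, with $\chi(x,y)$ the condition $x\in X_y$. ∎

The case $J=1$ of the next proposition is Theorem C(b).

**Proposition 4.5.** Fix $d,D$. Let $H\le\mathrm{GL}_d$ be connected and given by at most $D$ polynomials of degree at most $D$ over $k$. Let $J\in\mathrm{GL}_d(k)$ normalise $H$, with $J^m=1$, and put $F(x)=Jx^{(q)}J^{-1}$. Then a cocycle $b\in H(K)$ can be solved with two calls to Lemma 3.1 and $\tilde O(\log q)$ further operations.

*Proof.* Both $bJ$ and $J$ are cocycles for the standard Frobenius map of $\mathrm{GL}_d$. Find $A,A_0\in\mathrm{GL}_d(K)$ with $bJA^{(q)}=A$ and $JA_0^{(q)}=A_0$. For $g\in H$ we have
$$(A^{-1}gA_0)^{(q)}=A^{-1}\,bF(g)\,A_0.\tag{1}$$
Hence $X=A^{-1}HA_0$ and $H'=XX^{-1}=A^{-1}HA$ are stable under $x\mapsto x^{(q)}$.

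Substitution gives equations over $K$ of degree at most $D$ for $X$ inside $\mathrm{GL}_d$. Their Frobenius conjugates also vanish on $X$. Repeatedly adjoin conjugates to their $K$-span. The dimension is bounded, so the span becomes Frobenius-stable after $O(1)$ rounds. Its reduced echelon basis is unique, and therefore has coefficients in $k$. This gives equations for $X$ over $k$. Do the same for $H'$.

Now $X$ is an orbit of the connected group $H'$ acting on $\mathbb A^{d^2}$ by left multiplication. The algorithm of Theorem C(a) finds $x\in X(k)$. By (1), $g=AxA_0^{-1}$ is a solution. ∎

## 5. Simple adjoint groups

**Proposition 5.1.** Let $H$ be adjoint, with irreducible root system of rank $n$, and split by $K$. A cocycle in $H(K)$ can be solved in $\tilde O(n^3L)$ operations.

*Proof.* Suppose first that $H$ has exceptional root system, or has type ${}^3D_4$. The adjoint Chevalley group scheme is a closed subgroup scheme of $\mathrm{GL}_d$ over $\mathbb Z$, where $d=\dim H\le248$. So one finite list of integer polynomials defines it in every characteristic. The automorphism $\phi$ is conjugation by an integer matrix $J$ of the same order. Proposition 4.5 applies.

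For the classical types we use invariant forms, as in [CM]. It suffices to find $g\in H(K)$ with $b*g\in T(K)$, since Proposition 3.5(a) then finishes the computation. Write $H$ as the quotient of the following group $\tilde H$ by its scalars.

| Type | $\tilde H$ |
|---|---|
| $A_n$ | $\mathrm{GL}_{n+1}$ |
| $B_n$ | $\mathrm{SO}(Q)$, where $Q=x_0^2+\sum_{i=1}^nx_ix_{-i}$ |
| $C_n$ | $\mathrm{GSp}_{2n}$ |
| $D_n$ | the identity component of the similitude group of $Q=\sum_{i=1}^nx_ix_{-i}$ |

The kernel is $\mathbb G_m$, or trivial in type B. The map $\tilde H(K)\to H(K)$ is onto, and diagonal matrices map into $T$.

Except in type ${}^2A_n$, the Frobenius map lifts to $F(x)=Jx^{(q)}J^{-1}$. Here $J=1$ in the split case, and $J$ interchanges $e_n$ and $e_{-n}$ in type ${}^2D_n$. In type ${}^2A_n$ it lifts to $F(x)=J(x^*)^{-1}J^{-1}$, where $x^*$ is the transpose of $x^{(q)}$ and $J$ is antidiagonal with alternating entries $\pm1$.

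**Lifting the cocycle.** Lift $b$ to $\tilde H(K)$. Then $\lambda=N(b)$ is a scalar, and $F(\lambda)=b^{-1}\lambda b=\lambda$. If $\lambda\ne1$, apply Proposition 3.5(b) to the torus of scalars to find $x$ with $N(x)=\lambda^{-1}$, and replace $b$ by $xb$. Now $b$ is a cocycle in $\tilde H(K)$. In split type A, Lemma 3.1 solves it.

**Types $B_n$, $C_n$, $D_n$ and ${}^2D_n$.** Put $\tau(v)=bJv^{(q)}$, so that $\tau^m=1$. Lemma 3.1 gives a basis of fixed vectors. Let $V_0$ be its $k$-span.

The multiplier $\mu$ of the similitude $b$ is a cocycle in $K^\times$. Find $\nu$ with $\mu\nu^q=\nu$, taking $\nu=1$ in type B. For $v\in V_0$ we have $Q(v)=Q(\tau v)=\mu Q(v)^q$. So $Q'=Q/\nu$ is $k$-valued on $V_0$. The same holds for the alternating form in type C. Write $\langle\,,\rangle$ for the scaled bilinear form.

Split off hyperbolic planes from $V_0$ as follows.

1. Choose a nonzero singular vector $v$ in the current subspace. In type C any nonzero vector will do. Otherwise apply Corollary 4.4 to a three-dimensional subspace.
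2. Choose $w$ in the current subspace with $\langle v,w\rangle=1$. This is possible because the radical of the bilinear form is zero, except in type B with $p=2$, where it is a line on which $Q'$ is nonzero.
3. In the orthogonal cases replace $w$ by $w-Q'(w)v$.
4. Pass to the orthogonal complement of $v$ and $w$.

Updating the basis and the form costs $O(n^2)$ operations per round. We obtain mutually orthogonal $\tau$-fixed hyperbolic pairs $(v_i,v_{-i})$. There are $n$ of them in types B and C, and $n-1$ in type D. In each case we complete them to a basis, and let $g$ be the matrix with $ge_i=v_i$.

*Type C.* Here $g\in\tilde H(K)$ and $bF(g)=g$.

*Type B.* Let $v_0$ span the remaining line. The half-discriminant of an odd-dimensional quadratic form changes by the square of the determinant under a change of basis, in every characteristic. Hence $Q(v_0)=(\det g)^2$. After replacing $v_0$ by $v_0/\det g$, we have $g\in\mathrm{SO}(Q)(K)$. The isometry $b*g$ fixes every $e_{\pm i}$ with $i\ge1$. It therefore preserves their orthogonal complement $Ke_0$, and is diagonal.

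*Type D.* Work over $K$. Let $W$ be the span of $v_1,\dots,v_{n-1}$ and let $P$ be the remaining plane, so that $W^\perp=W\oplus P$. Let $\Lambda$ be the span of $e_1,\dots,e_n$. Then
$$\dim(\Lambda\cap W^\perp)=\dim(\Lambda+W)^\perp=1+\dim(\Lambda\cap W).$$
So linear algebra finds a vector of $\Lambda\cap W^\perp$ outside $W$. Its component $v_n$ in $P$ is nonzero and singular. Complete it to a hyperbolic pair $(v_n,v_{-n})$ of $P$.

Now $g$ is a similitude. It lies in $\tilde H$ exactly when $\dim(\Lambda\cap g\Lambda)\equiv n\pmod2$. We arrange this by interchanging $v_n$ and $v_{-n}$ if necessary.

The element $b*g\in\tilde H$ fixes $e_{\pm i}$ for $i<n$. So it permutes the two singular lines $Ke_n$ and $Ke_{-n}$ of their orthogonal complement. By the same parity criterion it cannot interchange them. Hence it is diagonal.

**Type ${}^2A_n$.** Here $m$ is even and $J^*=\epsilon J$ with $\epsilon=\pm1$. Thus $F^2(x)=x^{(q^2)}$, and $bF(b)$ is a cocycle for $F^2$. Find a solution $h$ for it by Lemma 3.1 over $k_2$, and replace $b$ by $b*h$. Then $bF(b)=1$. It follows that $b\in\mathrm{GL}_{n+1}(k_2)$, and that $M=bJ$ satisfies $M^*=\epsilon M$.

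The polynomial $\prod_{i<m/2}(Z-\theta^{q^{2i}})$ has a coefficient $\omega\in k_2\setminus k$, because $\theta$ has degree $m$ over $k$. Choose $\delta\in\{1,\omega-\omega^q\}$ with $\delta^q=\epsilon\delta$. Then $(v,w)=\delta v^*Mw$ is a nondegenerate Hermitian form over $k_2$. Put $\eta=\omega/(\omega-\omega^q)$, so that $\eta+\eta^q=1$.

The map $v\mapsto(v,v)$ is a quadratic form over $k$. In any subspace of $k_2$-dimension at least two, Corollary 4.4 therefore finds an isotropic vector $v\ne0$. If $(v,w)=1$, then $v$ and $w-\eta\,(w,w)\,v$ form a hyperbolic pair.

Splitting off planes as before gives $C\in\mathrm{GL}_{n+1}(k_2)$ with $C^*MC$ antidiagonal. For $g=(C^*)^{-1}$, the matrix $b*g=C^*MCJ^{-1}$ is diagonal.

**Cost.** In each case we used:

- $O(1)$ calls to Lemma 3.1, in dimension $O(n)$;
- at most one call to each part of Proposition 3.5;
- $O(n^2)$ $q$th powers and $\tilde O(n^3+n\log q)$ other operations;
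- in type ${}^2A_n$ only, $\tilde O(L)$ operations to find $\omega$.

The total is $\tilde O(n^3L)$. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Let $b=c^{-1}$, and let $\bar b$ be its image in the adjoint group $G_{\rm ad}$. Over $K$ this group is a direct product of simple adjoint groups, which $F$ permutes.

Consider an orbit $H_0,\dots,H_{e-1}$ of factors of rank $n_0$, with $F(H_i)=H_{i+1}$ and indices modulo $e$. We have $e\mid m$. Let $b_i$ be the component of $\bar b$ in $H_i$. The element
$$\beta=b_0F(b_{e-1})F^2(b_{e-2})\cdots F^{e-1}(b_1)$$
is the $H_0$-component of $\bar bF(\bar b)\cdots F^{e-1}(\bar b)$. So it is a cocycle for $(H_0,F^e)$ and the extension $K/k_e$.

By Proposition 5.1 over $k_e$, find $x_0\in H_0(K)$ with $\beta F^e(x_0)=x_0$. Put $x_i=b_iF(x_{i-1})$ for $0<i<e$. Then $b_0F(x_{e-1})=\beta F^e(x_0)=x_0$. So $(x_0,\dots,x_{e-1})$ is a solution on this orbit.

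Computing $\beta$ by Horner's rule, and then the $x_i$, costs $\tilde O(e\,n_0^3\log q)$. So the orbit costs $\tilde O(n_0^3L)$ in all. Summing over the orbits, we obtain a solution $\bar g\in G_{\rm ad}(K)$ for $\bar b$ in $\tilde O(n^3L)$ operations.

The element $\bar g$ need not lift to $G(K)$, but it lifts up to a torus factor. Write $\bar g=u\dot wu't$ with $u,u'\in U(K)$, $\dot w$ a standard Weyl representative, and $t\in T_{\rm ad}(K)$. The same root elements and Weyl generators define an element $g=u\dot wu'$ of $G(K)$.

The image of $b*g$ in $G_{\rm ad}$ is $tF(t)^{-1}\in T_{\rm ad}$. Hence $b*g\in T(K)$. Compute it in $G$, and find a solution $h$ for it by Proposition 3.5(a). Then $a=(gh)^{-1}$ satisfies $c=a^{-F}a$.

We have used $\tilde O(n^3L)$ operations, that is, $\tilde O(n^3L^2)$ bit operations. ∎

**Proof of Theorem B.** Let $G$ be split. A cocycle in a split torus can be solved one coordinate at a time by Lemma 3.1. By the cost list in Section 5, the algorithm above then consists of:

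1. $\tilde O(n^3+n\log q)$ operations;
2. $O(n^2)$ $q$th powers;
3. calls to Lemma 3.1 in dimensions $d_i$ with $\sum d_i=O(n)$;
4. $O(n)$ norm equations $N_{K/k}(x)=\lambda$ with $\lambda\in k^\times$.

Item 1 is within the required bound. We speed up the others with the doubling method of von zur Gathen and Shoup [GS]; compare [Na] in dimension one. We also use the theorem of Kedlaya and Umans [KU] that modular composition in degree $m$ over $k$ takes $O(L^{1+\varepsilon})$ bit operations.

*Item 2.* Compute $\theta_1=\theta^q$ once, in $\tilde O(L\log q)$ bit operations. Whenever $\theta_i=\theta^{q^i}$ is known, the $q^i$th power of $x(\theta)\in K$ is $x(\theta_i)$. This is one modular composition.

*Item 3.* Following [GH], choose a uniformly random $d\times d$ matrix $X$ over $K$. With $\tau$ as in Lemma 3.1, put
$$S_j=\sum_{i<j}\tau^i(X),\qquad b_j=b\,b^{(q)}\cdots b^{(q^{j-1})}.$$
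By the proof of Lemma 3.1, the $k$-linear map $\sum_{i<m}\tau^i$ sends $K^d$ onto the $d$-dimensional $k$-space of fixed vectors. So the columns of $S_m$ are independent uniform elements of that space. Hence $S_m$ is invertible, and thus a solution, with probability $\prod_{i=1}^d(1-q^{-i})>1/4$.

The identities
$$\theta_{i+j}=\theta_j^{\,q^i},\qquad b_{i+j}=b_i\,b_j^{(q^i)},\qquad S_{i+j}=S_i+b_i\,S_j^{(q^i)}$$
compute $S_m$ with $O(\log m)$ matrix products and $O(d^2\log m)$ modular compositions. The expected cost is $\tilde O(d^3L^{1+\varepsilon})$.

*Item 4.* The recurrence for $b_j$ computes a norm in $\tilde O(L^{1+\varepsilon})$ bit operations. Choose random $z\in K^\times$ until $N(z)$ is not an $\ell$th power in $k$ for any prime $\ell\mid\gcd(m,q-1)$.

Since $N(z)$ is uniform in $k^\times$, a trial succeeds with probability $\prod_\ell(1-1/\ell)$. If there are $t$ such primes, this is at least $\prod_{i=2}^{t+1}(1-1/i)=1/(t+1)$, and $t\le\log_2m$.

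Lemma 3.2 and the Chinese remainder theorem now give $0\le j<q$ such that $\lambda'=\lambda N(z)^{-j}$ has order prime to $m$. Performed in $k$, this costs $\tilde O((m+\log q)\log q)$ bit operations. An $m$th root $y\in k$ of $\lambda'$ is obtained by exponentiation, and $N(z^jy)=\lambda$. The expected cost of one norm equation is $\tilde O(L^{1+\varepsilon}+L\log q)$.

Adding the four items gives $\tilde O(n^3L^{1+\varepsilon}+nL\log q)$. Every random choice is tested before use, so the output is always correct. ∎

## 7. Suzuki and Ree endomorphisms

Let $G$ be simply connected of type $B_2$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$. Let $q$ be an odd power of $p$. Let $F$ be the standard Suzuki or Ree endomorphism, so that $F^2$ is the split $q$-Frobenius map. It preserves $T$ and $B$, and interchanges long and short root subgroups.

**Theorem D.** Given $b\in G(K)$ with $bF(b)\cdots F^{2m-1}(b)=1$, an element $g\in G(K)$ with $bF(g)=g$ can be found within the bounds of Theorems A and B.

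*Proof.* Apply Theorem A or B to the cocycle $bF(b)$ for $F^2$, obtaining a solution $h$, and replace $b$ by $b*h$. Now $bF(b)=1$, and hence $b\in G(k)$. Both properties persist when $b$ is replaced by $b*g$ with $g\in G(k)$. We reach $b=1$ after $O(1)$ such replacements, each costing $O(\log q)$ operations.

*Reduction to $B$.* We use a length reduction in the style of Deligne and Lusztig [DL]. Write $|w|$ for the length of a Weyl group element. Suppose $b\in BwB$ with $w\ne1$. Since $F(b)=b^{-1}$, we have $F(w)=w^{-1}$. Replacing $b$ by $b*u$ for a suitable $u\in U(k)$, we may assume $b\in\dot wB$.

Choose a simple reflection $s$ with $|sw|<|w|$, and put $s'=F(s)$. Then $|ws'|=|sw|$. If also $|sws'|=|w|$, then $sw=ws'$ by [Hu, §7.2]. This is impossible, because reflections in long and short roots are not conjugate. So both $sw$ and $sws'$ are shorter than $w$. Since
$$b*\dot s\in BswB\cup Bsws'B,$$
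the length has decreased. After at most 24 rounds we have $b\in B(k)$.

*Reduction to 1.* Consider the series formed by $B$ and the lower central series of $U$. Its terms are $F$-stable. Those inside $U$ are closed and normalised by $T$, so they are directly spanned by root subgroups [Bo, 14.4].

Each quotient of the series is therefore an abelian group of the form $A\times F(A)$. Here $A$ is the product of the long root subgroups occurring in the quotient. For $B/U\cong T$, it is the product of the images of the coroots of the long simple roots.

Suppose $b$ lies in one term of the series and has image $xy$ in the corresponding quotient, with $x\in A$ and $y\in F(A)$. The relation $bF(b)=1$ gives $yF(x)=1$. For a lift $\tilde x\in G(k)$ of $x$, the element $b*\tilde x$ has image $x^{-1}xyF(x)=1$. So it lies in the next term. The series has bounded length, which completes the proof. ∎
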